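\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exwith}[prop]{Example}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wM}{\widetilde{M}}
\DeclareMathOperator{\dR}{\mathrm{dR}}

\begin{document}

\title[Existence of virtually contact structures]
{The existence problem for virtually contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We determine which closed orientable manifolds
  carry a non-trivial virtually contact structure,
  and in which cohomology classes.
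  A connected sum of two non-simply connected manifolds
  does so precisely if it is almost contact
  and its fundamental group is not infinite dihedral.
  Non-amenability of the fundamental group
  is sufficient in dimension three, but in no higher dimension.
  We also remove the $C^3$-bound from the theorem
  of Bae--Wiegand--Zehmisch on periodic orbits.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction\label{sec:intro}}

An energy surface $M$ of a magnetic flow
inherits a closed $2$-form $\omega$ of maximal rank,
whose kernel directs the motion.
Often $\omega$ is not the differential of a contact form.
Cieliebak--Frauenfelder--Paternain \cite{cfp10} observed that
above the Ma\~n\'e critical value
it becomes one on a covering of $M$,
with uniform bounds on the contact form.
A pair $(M,\omega)$ with this property is called virtually contact,
and non-trivial if no contact primitive exists on $M$ itself.
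Paternain asked whether every closed virtually contact manifold
has a periodic orbit.
What this question adds to the Weinstein conjecture
depends on the supply of non-trivial examples.

For orientable $M$ two necessary conditions are known.
The manifold has to be almost contact,
and its fundamental group has to be non-amenable,
cf.\ \cite{ps13,wz18}.
Existence has been established for particular families.
Magnetic flows give examples on unit cotangent bundles,
see \cite{cfp10,con06},
and Bae \cite{bae14} obtained overtwisted ones by a Lutz twist.
Wiegand--Zehmisch \cite{wz18} found examples on
boundaries of subcritical handlebodies
and on negatively curved contact manifolds with $b_2\neq0$.
Their main theorem \cite[Theorem 1.1]{wz18} provides,
in each dimension $2n-1\geq3$,
some non-trivial virtually contact connected sums
with homotopically essential belt sphere.
Non-triviality is deduced there from $[\omega]\neq0$.
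Our first result lists all connected sums
of non-simply connected manifolds that occur.

\begin{thm}
\label{thm:sums}
  Let $n\geq2$ and let $M=M_1\#M_2$ be a connected sum of
  closed connected $(2n-1)$-manifolds,
  neither of which is simply connected.
  Then $M$ carries a non-trivial virtually contact structure
  if and only if $M$ is almost contact and
  one of the groups $\pi_1M_1$, $\pi_1M_2$
  has more than two elements.

  In this case the belt sphere is non-trivial in $\pi_{2n-2}M$.
  If $M$ is the connected sum of contact manifolds $(M_i,\xi_i)$,
  the covering contact manifold can be taken to be
  a covering contact connected sum of coverings of the $(M_i,\xi_i)$.
\end{thm}

For instance, the rational homology sphere $\R P^3\#L(3,1)$
carries a non-trivial virtually contact structure,
although neither summand does
and all its closed $2$-forms are exact.

Theorem \ref{thm:sums} comes from a criterion
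that applies to every closed orientable manifold.
Let $G=\pi_1M$.
A function $f\co G\ra\R$ is {\bf Lipschitz}
if $g\mapsto f(gh)-f(g)$ is bounded for each $h\in G$.
We call $w\in G$ {\bf irreversible}
if there is a Lipschitz function $f$ with
\[
f(gw)\geq f(g)+1\qquad\text{for all }g\in G\,.
\]
A class in $H^2_{\dR}M$ is {\bf hyperbolic}
if its representatives have bounded primitives on the universal cover,
see Gromov \cite{gr91}.
These classes form a subspace of $H^2(G;\R)\subset H^2_{\dR}M$
that depends on $G$ only, see \cite{bk08}.

\begin{thm}
\label{thm:all}
  Let $M$ be a closed connected orientable manifold
  of dimension $2n-1\geq3$ with fundamental group $G$,
  and let $a\in H^2_{\dR}M$.
  There is a non-trivial virtually contact structure on $M$
  with $[\omega]=a$ if and only if $M$ is almost contact and
  \begin{enumerate}
  \item[(i)] $a\neq0$ and $a$ is hyperbolic, or
  \item[(ii)] $a=0$ and $[G,G]$ contains an irreversible element.
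  \end{enumerate}
  In both cases, given any contact structure $\xi$ on $M$,
  the covering contact manifold can be chosen contactomorphic
  to the universal cover of $(M,\xi)$.
\end{thm}

Case (i) combines the perturbation argument
of \cite[Section 2.6]{wz18} with the existence theorem of
Borman--Eliashberg--Murphy \cite{bem15}.
The new part is case (ii),
both directions of which are proved in Section \ref{sec:knots}.
We let a contact form degenerate along a null-homologous transverse knot
until the knot is a closed characteristic of action zero.
No contact primitive can then exist on $M$.
If the knot represents an irreversible element,
the contact condition can be restored on the universal cover.

One might expect the two known necessary conditions to be sufficient.
In Section \ref{sec:groups} we use Theorem \ref{thm:all} to decide this,
and we compare the criterion with bounded cohomology.

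\begin{thm}
\label{thm:groups}
  Consider closed connected almost contact manifolds $M$
  of dimension $2n-1\geq3$.
  \begin{enumerate}
  \item[(a)] If $H^2_b(\pi_1M;\R)\neq0$, then $M$ carries
  a non-trivial virtually contact structure.
  \item[(b)] For $n=2$ such a structure exists
  if and only if $\pi_1M$ is non-amenable.
  \item[(c)] For each $n\geq3$ there is an $M$
  on which all virtually contact structures are trivial,
  although $\pi_1M$ contains every finitely presented group.
  \item[(d)] For each $n\geq3$ there is an $M$
  with $H^2_b(\pi_1M;\R)=0$ that carries
  a non-trivial virtually contact structure.
  \end{enumerate}
\end{thm}

Part (b) covers all closed orientable $3$-manifolds,
as these are parallelizable.

The connected sums in \cite{wz18} were designed for
the holomorphic curve theory of Bae--Wiegand--Zehmisch \cite{bwz},
which yields periodic orbits if the contact form on the covering
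is $C^3$-bounded.
In Section \ref{sec:bounded} we show that this can always be arranged.

\begin{thm}
\label{thm:smooth}
  Let $(\pi\co M'\ra M,\alpha,\omega)$ be a virtually contact structure
  on a closed manifold.
  Then there is a virtually contact structure
  $(\pi\co M'\ra M,\hat{\alpha},\omega)$
  such that all covariant derivatives of $\hat{\alpha}$ are bounded
  and $\psi^*\hat{\alpha}=\alpha$
  for a diffeomorphism $\psi$ of $M'$.
\end{thm}

Hence \cite[Theorem 1.1]{bwz} holds without its $C^3$-hypothesis,
see Corollary \ref{cor:orbits}.
We do not answer Paternain's question in general,
and we decide existence on non-orientable manifolds
only in the setting of Theorem \ref{thm:sums}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bounded contact forms\label{sec:bounded}}

\subsection{Definitions\label{subsec:def}}

We use the terminology of \cite{cfp10,wz18}.
Throughout, $M$ is a closed connected manifold of dimension $2n-1\geq3$.
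We fix a metric on $M$ and give all coverings the lifted metric,
which is complete.
None of the notions below depends on this choice.
Forms and vector fields on $M$ keep their names when lifted.
A form on a covering is {\bf $C^\infty$-bounded}
if it and each of its covariant derivatives are bounded.

A closed $2$-form $\omega$ on $M$ is {\bf odd-symplectic}
if its kernel is a line field.
A {\bf virtually contact structure} $(\pi\co M'\ra M,\alpha,\omega)$
consists of such a form, a covering $\pi$,
and a $1$-form $\alpha$ on $M'$ with $\rmd\alpha=\pi^*\omega$
such that
\[
\sup_{M'}|\alpha|<\infty
\label{gb1}\tag{gb$_1$}
\]
and, for some $c>0$,
\[
|\alpha(v)|\geq c|v|\qquad\text{for all }v\in\ker\rmd\alpha\,.
\label{gb2}\tag{gb$_2$}
\]
By \eqref{gb2} the form $\alpha$ is contact.
We call $(M',\ker\alpha)$ the {\bf covering contact manifold},
and we write $Z$ for the unit vector field in $\ker\rmd\alpha$
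with $\alpha(Z)\geq c$.
The structure is {\bf trivial} if $\omega$
has a primitive on $M$ that is a contact form.

The form $\alpha$ can be pulled back from a component of $M'$
to the universal cover $\wM$.
For questions of existence we may therefore assume $M'=\wM$.
The group $G=\pi_1M$ acts on $\wM$ from the left.

Contact structures are understood to be cooriented.
The manifold $M$ is {\bf almost contact}
if $TM$ is the sum of a trivial real line bundle
and a complex vector bundle.
By \cite{bem15} every closed almost contact manifold
has a contact structure.
In dimension $3$ this is Martinet's theorem
\cite[Theorem 4.1.1]{gei08}.

The bundle $TM/\ker\omega$ is symplectic.
If $M$ is orientable, it follows that $\ker\omega$ is a trivial bundle
and that $M$ is almost contact.
Given a virtually contact structure with $M'=\wM$,
we can then choose a vector field $X$ on $M$ with
\begin{equation}
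\label{eq:X}
\ker\omega=\R X\qquad\text{and}\qquad\alpha(X)\geq1\ \text{ on }\wM\,.
\end{equation}

\subsection{Gray stability\label{subsec:gray}}

The uniform bounds take the place of compactness
in the usual proof of Gray's theorem.

\begin{lem}
\label{lem:gray}
  Let $\alpha_s=(1-s)\alpha_0+s\alpha_1$, $s\in[0,1]$.
  Assume that the triples $(\pi\co M'\ra M,\alpha_s,\omega_s)$
  are virtually contact structures
  with a constant $c$ independent of $s$.
  Then $(M',\ker\alpha_0)$ and $(M',\ker\alpha_1)$ are contactomorphic.
\end{lem}

\begin{proof}
  Let $R_s$ be the Reeb vector field of $\alpha_s$
  and put $\dot{\alpha}=\alpha_1-\alpha_0$.
  Define $Y_s\in\ker\alpha_s$ by
  \[
  i_{Y_s}\rmd\alpha_s=\dot{\alpha}(R_s)\,\alpha_s-\dot{\alpha}\,.
  \]
  By \cite[Section 2.2]{gei08} it suffices to show
  that the flow of $Y_s$ exists up to time $1$.
  The right hand side is bounded because $|R_s|\leq1/c$.
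  Write $Y_s=Y_s'+Y_s''$ with $Y_s'\in\ker\rmd\alpha_s$
  and $Y_s''$ orthogonal to this kernel.
  Since $M\times[0,1]$ is compact,
  $|i_{Y_s}\rmd\alpha_s|$ is at least a fixed positive multiple
  of $|Y_s''|$.
  So $Y_s''$ is bounded.
  So is $Y_s'$, because
  $c|Y_s'|\leq|\alpha_s(Y_s')|=|\alpha_s(Y_s'')|$.
  As the metric is complete, the flow exists.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}\label{subsec:pfsmooth}}

We regularize in charts in the manner of de Rham \cite{dr84}.
To keep \eqref{gb2} we use flow boxes.

Cover $M$ by finitely many charts $(-3,3)^{2n-1}$
in which $\ker\omega$ is spanned by $\partial_1$,
such that there is a partition of unity
supported in the cubes $(-1,1)^{2n-1}$.
In each chart choose a primitive of $\omega$.
By a {\bf sheet} $U$ we mean a lift to $M'$
of the cube $(-2,2)^{2n-1}$ of one of the charts.
It comes with coordinates, a lifted primitive $\lambda_U$
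and a lifted cut-off function $\chi_U$.
We have $\sum_U\chi_U=1$,
and the number of sheets through a point is at most the number of charts.

On $U$ write $\alpha=\lambda_U+\rmd F_U$.
By \eqref{gb1} the functions $F_U$ have a common Lipschitz constant.
Let $k_\delta\geq0$ be a smooth function of integral $1$
supported in the Euclidean ball of radius $\delta<1/2$.
On $(-3/2,3/2)^{2n-1}\subset U$ put
\[
u_U=F_U*k_\delta-F_U
\qquad\text{and}\qquad
\alpha_U=\alpha+\rmd u_U\,.
\]
Convolving forms coefficientwise we get
\[
\alpha_U=\alpha*k_\delta+\big(\lambda_U-\lambda_U*k_\delta\big)\,.
\]
There are constants $c',C>0$, independent of $U$ and $\delta$, such that
\begin{enumerate}
\item $|u_U|\leq C\delta$,
\item $\alpha_U(Z)\geq c'-C\delta$,
\item for fixed $\delta$ the forms $\alpha_U$
are $C^\infty$-bounded, uniformly in $U$.
\end{enumerate}
Indeed, (1) follows from the Lipschitz bound.
For (2) observe that $Z=\pm\partial_1/|\partial_1|$
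with constant sign on $U$.
Hence $\alpha(\pm\partial_1)$ has a uniform positive lower bound,
and convolution preserves this bound.
The term $\lambda_U-\lambda_U*k_\delta$ is of order $\delta$.
For (3) let the derivatives of $\alpha*k_\delta$ fall on $k_\delta$,
and recall that there are only finitely many different $\lambda_U$.

Define the bounded function $u=\sum_U\chi_Uu_U$ and set
\[
\hat{\alpha}=\alpha+\rmd u
=\sum_U\chi_U\alpha_U+\sum_Uu_U\,\rmd\chi_U\,.
\]
By (1) and (2) we can fix $\delta$ so small
that $\hat{\alpha}(Z)\geq c'/2$.
The first sum is $C^\infty$-bounded by (3).
To estimate the second sum near a point $x$
choose a sheet $W$ with $\chi_W(x)>0$.
As $\sum_U\rmd\chi_U=0$, this sum equals
\[
\sum_U(u_U-u_W)\,\rmd\chi_U
\]
near $x$.
The coefficients $u_U-u_W$ are bounded by (1),
and their differentials $\alpha_U-\alpha_W$ are $C^\infty$-bounded by (3),
uniformly in $U$ and $W$.
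Thus $\hat{\alpha}$ is a $C^\infty$-bounded primitive of $\pi^*\omega$
that satisfies \eqref{gb2}.

The contact forms $\alpha_s=\alpha+s\,\rmd u$, $s\in[0,1]$,
have uniformly bounded Reeb vector fields $R_s=Z/\alpha_s(Z)$.
So the flow $\psi_s$ of $-uR_s$ exists, and by Cartan's formula
\[
\frac{\rmd}{\rmd s}\psi_s^*\alpha_s=\psi_s^*(\rmd u-\rmd u)=0\,.
\]
Take $\psi=\psi_1$.
\hfill Q.E.D.

\begin{cor}
\label{cor:orbits}
  The assumption that $\alpha$ be $C^3$-bounded
  can be deleted from \cite[Theorem 1.1]{bwz}.
  In particular, the contact form $\alpha$
  of a non-trivial virtually contact structure on $M$
  has a contractible periodic Reeb orbit if
  \begin{enumerate}
  \item $n=2$, and $\pi_2M\neq0$ or $\ker\alpha$ is overtwisted, or
  \item $n\geq3$, and $(M',\ker\alpha)$ contains the upper boundary
  of a standard symplectic $1$-handle
  whose belt sphere is non-trivial in $\pi_{2n-2}M'$.
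  \end{enumerate}
\end{cor}

\begin{proof}
  The remaining hypotheses of that theorem concern only $(M,\omega)$
  and the contact manifold $(M',\ker\alpha)$.
  Apply it to $\hat{\alpha}$
  and map the resulting orbit back by $\psi^{-1}$.
\end{proof}

\subsection{Two obstructions\label{subsec:obstr}}

The first of the following lemmas is known, cf.\ \cite{ps13,wz18}.
Theorem \ref{thm:smooth} allows a short proof.

\begin{lem}
\label{lem:amenable}
  If $M$ is orientable and $G$ is amenable,
  then all virtually contact structures on $M$ are trivial.
\end{lem}

\begin{proof}
  We may assume that $\alpha$ is a $C^\infty$-bounded form on $\wM$
  and that \eqref{eq:X} holds.
  Average the forms $g^*\alpha$ over the sets of a right F{\o}lner sequence.
  By the Arzel\`a--Ascoli theorem a subsequence of the averages
  converges in $C^\infty_{\mathrm{loc}}$.
  The limit is a $G$-invariant primitive of $\pi^*\omega$
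  whose value on $X$ is at least $1$.
\end{proof}

\begin{lem}
\label{lem:nonor}
  If a non-orientable manifold $M$ carries a virtually contact structure,
  then $H_{2n-2}\wM=0$.
\end{lem}

\begin{proof}
  Take $M'=\wM$ and let $g\in G$ reverse the orientation of $\wM$.
  As $g$ is an isometry that preserves $\omega$,
  it sends $Z$ to $-Z$.
  The form $\alpha-g^*\alpha$ is closed,
  so it equals $\rmd F$ for a function $F$, and $\rmd F(Z)\geq2c$.
  The flow of $Z$ therefore identifies $\wM$ with $\R\times N$,
  where $N=F^{-1}(0)$.
  The connected $(2n-2)$-manifold $N$
  carries the exact symplectic form $\rmd\alpha|_{TN}$.
  Hence $N$ is not compact, and $H_{2n-2}N=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A construction via transverse knots\label{sec:knots}}

\subsection{Irreversible elements\label{subsec:irrev}}

To a Lipschitz function $f$ on $G$ we associate
the real valued function
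\[
p(w)=\inf_{g\in G}\big(f(gw)-f(g)\big)\,.
\]
It satisfies
\begin{equation}
\label{eq:super}
p(vw)\geq p(v)+p(w)\,.
\end{equation}
Since $f$ can be rescaled,
$w$ is irreversible if and only if $p(w)>0$ for some $f$.
Lipschitz functions of a similar kind,
which are constant or translations on the cosets of a cyclic subgroup,
are used by Ascari--Milizia \cite{am22}
to construct weakly bounded cohomology classes.

\begin{rem}
\label{rem:relations}
  Irreversibility can be read off from the relations of $G$.
  Let $S$ be a finite symmetric generating set.
  Consider words in the letters of $S$ and one further letter $w$,
  the letter $w^{-1}$ being excluded.
  For such a word let $k$ count the letters $w$
  and let $l$ count the other letters.
  Then $w$ is irreversible if and only if there is a constant $C$
  such that $k\leq Cl$ for all words representing the identity.
  Necessity follows by adding up the increments of $f$ along the word.
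  For sufficiency let $f(g)$ be the supremum of $k-Cl$
  over all words representing $g$.
  This is at most $C$ times the $S$-length of $g$,
  and we have $f(gw)\geq f(g)+1$ and $f(gs)\geq f(g)-C$ for $s\in S$.
\end{rem}

A function $q\co G\ra\R$ is a {\bf quasimorphism} if
$D=\sup_{g,h}|q(gh)-q(g)-q(h)|$ is finite.
It is {\bf homogeneous} if $q(g^k)=kq(g)$ for all $g\in G$ and $k\in\Z$.
The homogenization $\lim_{k\ra\infty} q(g^k)/k$ of a quasimorphism
is a homogeneous quasimorphism, see \cite[Section 2.2]{cal09}.

\begin{lem}
\label{lem:qm}
  If $G$ has a homogeneous quasimorphism $q$
  that is not a homomorphism,
  then $[G,G]$ contains an irreversible element.
\end{lem}

\begin{proof}
  Suppose that $q$ vanishes on $[G,G]$.
  Since $(gh)^k\in g^kh^k[G,G]$,
  we get $k\,|q(gh)-q(g)-q(h)|\leq2D$ for all $k\geq1$,
  so that $q$ is a homomorphism.
  Hence $q$ does not vanish on $[G,G]$.
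  Passing to a power we find $w\in[G,G]$ with $q(w)\geq D+1$.
  The function $q$ is Lipschitz and satisfies $q(gw)\geq q(g)+1$.
\end{proof}

\begin{exwith}
\label{ex:free}
  Let $G=G_1*G_2$ with $|G_1|\geq3$ and $|G_2|\geq2$.
  We recall how the counting construction of Brooks \cite{br81}
  gives a function $q$ as in Lemma \ref{lem:qm}.
  Fix a reduced string $v$ of syllables.
  Let $q_v(g)$ be the number of occurrences of $v$
  in the normal form of $g$
  minus the number of occurrences of $v^{-1}$.
  When two normal forms are multiplied,
  the cancelling parts contribute with opposite signs,
  and only boundedly many other occurrences are affected.
  So $q_v$ is a quasimorphism.
  It is bounded on $G_1\cup G_2$.

  Pick $1\neq y\in G_2$.
  If there is an $x\in G_1$ with $x^2\neq1$, put $v=x$ and $g=xy$.
  Otherwise $G_1$ contains distinct involutions $x_1,x_2,x_3$,
  and we put $v=x_1yx_2$ and $g=x_1yx_2yx_3y$.
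  In both cases $q_v(g^k)=k$ for $k\geq1$.
  The homogenization of $q_v$ vanishes on $G_1\cup G_2$
  but not on $g$, so it is not a homomorphism.
\end{exwith}

\subsection{From the group to the cover\label{subsec:function}}

Irreversibility enters the construction through the following lemma.

\begin{lem}
\label{lem:function}
  Let $\gamma\co\R/\Z\ra M$ be an embedded loop
  in the free homotopy class of an irreversible element $w$.
  Then there is a smooth function $F$ on $\wM$
  such that $\rmd F$ is $C^\infty$-bounded
  and $\rmd F(\dot{\gamma})\geq2$ along all lifts of $\gamma$.
\end{lem}

\begin{proof}
  Let $f$ be as in the definition of irreversibility.
  Choose a compactly supported smooth function $\chi$ on $\wM$
  with $\sum_{h\in G}\chi(h^{-1}x)=1$ for all $x$, and set
  $F_0(x)=\sum_{h}f(h)\chi(h^{-1}x)$.
  Then
  \[
  F_0(gx)-f(g)=\sum_{h\in G}\big(f(gh)-f(g)\big)\chi(h^{-1}x)\,.
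  \]
  For $x$ in a compact set only finitely many $h$ contribute.
  As $f$ is Lipschitz, the right hand side and each of its derivatives
  are bounded on that set uniformly in $g$.
  In particular, $\rmd F_0$ is $C^\infty$-bounded.

  Let $\tilde{\gamma}\co\R\ra\wM$ be a lift with
  $\tilde{\gamma}(t+1)=w\tilde{\gamma}(t)$.
  By the above there is a constant $C$ with
  $|F_0(g\tilde{\gamma}(t))-f(g)|\leq C$
  for all $g\in G$ and $t\in[0,1]$.
  Extend $\dot{\gamma}$ to a vector field $Y$ on $M$
  and let $\phi_\tau$ be its lifted flow.
  For an integer $k\geq2C+2$ put
  \[
  F=\int_0^kF_0\circ\phi_\tau\,\rmd\tau\,.
  \]
  The form $\rmd F$ is $C^\infty$-bounded,
  because the flow is lifted from a closed manifold.
  Every point over $\gamma$ can be written as
  $x=g\tilde{\gamma}(t)$ with $t\in[0,1]$,
  and then $\phi_k(x)=gw^k\tilde{\gamma}(t)$.
  Therefore
  \[
  \rmd F_x(Y)=F_0\big(\phi_k(x)\big)-F_0(x)
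  \geq f(gw^k)-f(g)-2C\geq k-2C\geq2\,.\qedhere
  \]
\end{proof}

\subsection{Degenerating a contact form\label{subsec:degen}}

We can now construct the exact examples.

\begin{prop}
\label{prop:exist}
  Let $\xi$ be a contact structure on $M$
  and let $w\in[G,G]$ be irreversible.
  Then there is a non-trivial virtually contact structure
  $(\pi\co\wM\ra M,\alpha,\omega)$ with $\omega$ exact
  and $(\wM,\ker\alpha)$ contactomorphic to $(\wM,\pi^*\xi)$.
\end{prop}

\begin{proof}
  Every loop in a contact manifold is homotopic
  to a positively transverse knot,
  see \cite[Section 14.2]{em02} and \cite[Theorem 3.3.1]{gei08}.
  Let $\gamma$ be such a knot in the class of $w$.
  It is null-homologous.
  Symplectic vector bundles over the circle are trivial.
  By the neighbourhood theorem \cite[Theorem 2.5.15]{gei08}
  we therefore find a contact form $\beta$ for $\xi$ and a tube
  \[
  \R/\Z\times\{\rho\leq\delta\}\subset\R/\Z\times\R^{2n-2}\,,
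  \qquad
  \rho=\tfrac12\textstyle\sum_j(x_j^2+y_j^2)\,,
  \]
  about $\gamma(t)=(t,0)$ on which
  \[
  \beta=\rmd t+\mu\,,
  \qquad
  \mu=\tfrac12\textstyle\sum_j(x_j\rmd y_j-y_j\rmd x_j)\,.
  \]
  The vector field $V=\sum_j(x_j\partial_{y_j}-y_j\partial_{x_j})$
  satisfies $\mu(V)=\rho$ and $i_V\rmd\mu=-\rmd\rho$.

  Choose a smooth concave function $h\co[0,\delta]\ra[0,1]$
  with $h(0)=0$, $h''(0)<0$, and $h=1$ near $\delta$.
  For $s\in[0,1]$ define on the tube
  \[
  \lambda_s=\big(1-s+sh(\rho)\big)\rmd t+\mu\,,
  \qquad
  X_s=\partial_t-sh'(\rho)V\,.
  \]
  Extend these to $M$ by $\beta$ and by its Reeb vector field.
  On the tube the form
  \[
  \omega_s:=\rmd\lambda_s=sh'\,\rmd\rho\wedge\rmd t+\rmd\mu
  \]
  is non-degenerate on the discs $\{t=\mathrm{const}\}$,
  and $i_{X_s}\omega_s=-sh'\rmd\rho+sh'\rmd\rho=0$.
  So $\omega_s$ is odd-symplectic on $M$ with kernel $\R X_s$.
  Moreover,
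  \[
  \lambda_s(X_s)=1-s+sA\,,
  \]
  where $A=h-\rho h'$ on the tube and $A=1$ elsewhere.
  The function $h-\rho h'$ vanishes at $0$.
  Its derivative $-\rho h''$ is non-negative,
  and positive for small $\rho>0$.
  Hence $A$ vanishes on $\gamma$ and is positive off $\gamma$.

  Put $\omega=\omega_1$.
  Because $\gamma$ is null-homologous,
  every primitive $\lambda$ of $\omega$ on $M$ satisfies
  \[
  \int_\gamma\lambda=\int_\gamma\lambda_1=h(0)=0\,.
  \]
  So $\lambda(\dot{\gamma})$ vanishes somewhere.
  As $\dot{\gamma}$ spans $\ker\rmd\lambda$,
  the form $\lambda$ is not contact.

  Now take $F$ from Lemma \ref{lem:function}.
  Along $\gamma$ we have $X_s=\dot{\gamma}$.
  Since $\rmd F$ and its first derivative are bounded,
  there is an open neighbourhood $N\subset M$ of $\gamma$
  such that $\rmd F(X_s)\geq1$ on $\pi^{-1}(N)$ for all $s$.
  Let $m>0$ be the minimum of $A$ on $M\setminus N$,
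  and choose $\varepsilon>0$ with
  $\varepsilon|\rmd F(X_s)|\leq m/2$ on $\wM$ for all $s$.
  The forms
  \[
  \alpha_s=\pi^*\lambda_s+s\varepsilon\,\rmd F
  \]
  are bounded primitives of $\pi^*\omega_s$
  that depend affinely on $s$, and
  \[
  \alpha_s(X_s)=1-s+s\big(A+\varepsilon\,\rmd F(X_s)\big)
  \geq\min\{1,\varepsilon,m/2\}\,.
  \]
  Thus \eqref{gb2} holds uniformly in $s$.
  In particular, $\alpha=\alpha_1$ and $\omega$
  define a virtually contact structure,
  which we have seen to be non-trivial.
  Since $\alpha_0=\pi^*\beta$,
  the last claim follows from Lemma \ref{lem:gray}.
\end{proof}

\subsection{Necessity\label{subsec:nec}}

For the converse we first replace a Lipschitz function by a homomorphism.

\begin{lem}
\label{lem:sandwich}
  Assume that $[G,G]$ contains no irreversible element.
  Then for every Lipschitz function $f$ on $G$
  there is a homomorphism $\ell\co G\ra\R$ with $p\leq\ell$.
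\end{lem}

\begin{proof}
  The assumption says that $p\leq0$ on $[G,G]$.
  For a coset $x$ in the abelian group $G/[G,G]$
  put $P(x)=\sup_{w\in x}p(w)$.
  If $v,w\in x$, then \eqref{eq:super} gives
  $p(w)+p(v^{-1})\leq p(wv^{-1})\leq0$.
  So $P(x)$ is finite.
  Again by \eqref{eq:super} the function $P$ is superadditive, whence
  \[
  P(y)\leq P(x+y)-P(x)\leq-P(-y)\,.
  \]
  Abelian groups have invariant means.
  Fix one and let $\ell(y)$ be the mean
  of the bounded function $x\mapsto P(x+y)-P(x)$.
  Then $\ell\geq P$, and $\ell$ is additive by invariance of the mean.
\end{proof}

\begin{prop}
\label{prop:nec}
  Assume that $M$ is orientable
  and that $[G,G]$ contains no irreversible element.
  Then every virtually contact structure on $M$
  with exact $\omega$ is trivial.
\end{prop}

\begin{proof}
  Take $M'=\wM$, choose $X$ as in \eqref{eq:X},
  and write $\omega=\rmd\lambda$.
  Then $\alpha=\pi^*\lambda+\rmd F$
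  for a function $F$ with bounded differential.
  Fix $x_0\in\wM$.
  The function $f(g)=F(gx_0)$ is Lipschitz,
  because the distance from $gx_0$ to $ghx_0$ does not depend on $g$.
  Let $\ell$ be given by Lemma \ref{lem:sandwich}
  and let $\vartheta$ be a closed $1$-form on $M$
  with period homomorphism $\ell$.

  Consider an integral curve $\sigma\co[0,T]\ra M$ of $X$.
  Let $d$ be the diameter of $M$.
  Choose a lift $\tilde{\sigma}$ that starts within distance $d$ of $x_0$.
  It ends within distance $d$ of $wx_0$ for some $w\in G$.
  Each translate $g\tilde{\sigma}$ is an integral curve of $X$ as well.
  With $C=2d\sup|\rmd F|$ we obtain
  \[
  T\leq\int_{g\tilde{\sigma}}\alpha
  \leq\int_\sigma\lambda+f(gw)-f(g)+C
  \qquad\text{for all }g\in G\,.
  \]
  Taking the infimum over $g$ yields
  \[
  T\leq\int_\sigma\lambda+\ell(w)+C
  \leq\int_\sigma(\lambda+\vartheta)+C'\,,
  \]
  where $C'=C+2d\sup|\vartheta|$ is independent of $\sigma$ and $T$.

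  We conclude with a standard time average.
  Fix $T>C'$, denote the flow of $X$ on $M$ by $\phi_\tau$, and put
  \[
  \lambda'=\frac1T\int_0^T\phi_\tau^*(\lambda+\vartheta)\,\rmd\tau\,.
  \]
  The flow preserves $\omega$, so $\rmd\lambda'=\omega$.
  By the last estimate $\lambda'(X)\geq1-C'/T>0$.
  Hence $\lambda'$ is a contact form.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}\label{subsec:pfall}}

Suppose that $M$ has a non-trivial virtually contact structure
with $[\omega]=a$.
By Section \ref{subsec:def} the manifold $M$ is almost contact,
and by \eqref{gb1} the class $a$ is hyperbolic.
If $a=0$, then (ii) holds by Proposition \ref{prop:nec}.

Conversely, let $M$ be almost contact.
Contact structures on $M$ exist by \cite{bem15}.
Let $\xi=\ker\beta$ be any of them.
In case (ii) apply Proposition \ref{prop:exist}.
In case (i) we argue as in \cite[Section 2.6]{wz18}.
Represent $a$ by $\eta$
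and let $\theta$ be a bounded primitive of $\pi^*\eta$ on $\wM$.
For $s\in[0,1]$ put
\[
\omega_s=\rmd\beta+s\varepsilon\eta\,,
\qquad
\alpha_s=\pi^*\beta+s\varepsilon\theta\,.
\]
For small $\varepsilon>0$ all $\omega_s$ are non-degenerate on $\xi$.
Their kernels are spanned by vector fields $X_s$ with $\beta(X_s)=1$,
which converge uniformly to the Reeb vector field of $\beta$
as $\varepsilon\ra0$.
So we can arrange $\alpha_s(X_s)\geq1/2$ for all $s$.
Then $\alpha_1/\varepsilon$ and $\omega_1/\varepsilon$
define a virtually contact structure in the class $a$,
which is non-trivial because $a\neq0$.
Lemma \ref{lem:gray} identifies the covering contact manifold.
\hfill Q.E.D.

\subsection{Proof of Theorem \ref{thm:sums}\label{subsec:pfsums}}

Write $G=G_1*G_2$ with $G_i=\pi_1M_i$.
The lifts of the belt sphere cut $\wM$ into pieces
whose dual graph is the Bass--Serre tree of the free product.
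Its vertices have valence $|G_1|\geq2$ or $|G_2|\geq2$.
So each lift separates $\wM$ into two non-compact parts
and is non-zero in $H_{2n-2}\wM$.
In particular, the belt sphere is non-trivial in
$\pi_{2n-2}M=\pi_{2n-2}\wM$.

Suppose that $M$ has a non-trivial virtually contact structure.
By Lemma \ref{lem:nonor} it is orientable, and hence almost contact.
By Lemma \ref{lem:amenable} the group $G$
is not the amenable group $\Z_2*\Z_2$.
Conversely, if $|G_1|\geq3$ or $|G_2|\geq3$,
then $[G,G]$ contains an irreversible element
by Example \ref{ex:free} and Lemma \ref{lem:qm}.
If $M$ is almost contact, Theorem \ref{thm:all} applies with $a=0$.

For the last claim take $\xi=\xi_1\#\xi_2$ in Theorem \ref{thm:all}.
Let $D_i\subset M_i$ be the discs used for the sum.
As $\partial D_i$ is simply connected,
the restriction of $\wM\ra M$ over the complement of $D_i$ in $M_i$
extends to a covering $M_i'\ra M_i$.
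It is disconnected, as is permitted in \cite{wz18}.
The lifts of the neck define a bijection $b$
between the fibres of the two coverings.
Then $(\wM,\pi^*\xi)$ is the covering contact connected sum
$M_1'\#_bM_2'$ of \cite[Section 2.2]{wz18}.
\hfill Q.E.D.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Fundamental groups\label{sec:groups}}

In this section we describe two finitely presented groups
and then prove Theorem \ref{thm:groups}.

\subsection{Mitosis\label{subsec:mitosis}}

The following construction goes back to
Baumslag--Dyer--Heller \cite{bdh80} and Baumslag--Dyer--Miller \cite{bdm83}.
Fournier-Facio--L\"oh--Moraschini \cite{flm21} used this method to obtain
a finitely presented non-amenable group with vanishing bounded cohomology.

By Higman \cite{hig61} there is a finitely presented group $K$
that contains every finitely presented group.
Let $i_1,i_2,\Delta\co K\ra K\times K$
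be the inclusions of the factors and the diagonal.
Two HNN extensions embed $K\times K$ into a finitely presented group
in which these three maps are conjugate.
That group embeds into $K$.
We obtain an injective homomorphism $\kappa\co K\times K\ra K$ such that
\[
\psi=\kappa\circ i_1\,,\qquad
\psi'=\kappa\circ i_2\,,\qquad
\kappa\circ\Delta
\]
differ by inner automorphisms of $K$.
The ascending HNN extension
\[
\Gamma=\big\langle K,t\;\big|\;txt^{-1}=\psi(x)\text{ for }x\in K\big\rangle
\]
is finitely presented and contains $K$.

\begin{prop}
\label{prop:mitosis}
  The subgroup $[\Gamma,\Gamma]$ contains no irreversible element,
  and $H_2(\Gamma;\R)=0$.
\end{prop}

\begin{proof}
  Let $f$ be a Lipschitz function on $\Gamma$.
  The sequence $p(w^k)$ is superadditive and grows at most linearly.
  So $\bar{p}(w)=\lim_{k\ra\infty}p(w^k)/k$ exists, is finite,
  and satisfies $\bar{p}\geq p$.
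  From
  \[
  p(gw^kg^{-1})\geq p(g)+p(w^k)+p(g^{-1})
  \]
  we get $\bar{p}(gwg^{-1})\geq\bar{p}(w)$.
  By symmetry $\bar{p}$ is invariant under conjugation.
  If $v$ and $w$ commute, then \eqref{eq:super} implies
  $\bar{p}(vw)\geq\bar{p}(v)+\bar{p}(w)$.
  For $x\in K$ the elements $\psi(x)$ and $\psi'(x)$ commute,
  and both they and their product are conjugate to $x$ in $\Gamma$.
  Hence $\bar{p}(x)\geq2\bar{p}(x)$, that is, $\bar{p}(x)\leq0$.
  The commutator subgroup lies in the kernel $\bigcup_kt^{-k}Kt^k$
  of the exponent sum of $t$.
  Therefore $p\leq\bar{p}\leq0$ on $[\Gamma,\Gamma]$.

  We turn to homology with real coefficients.
  The maps $\psi$, $\psi'$ and $\kappa\circ\Delta$
  all induce $\psi_*$.
  On $H_1K$ we have $\Delta_*=i_{1*}+i_{2*}$.
  So $\psi_*=2\psi_*$, and $\psi_*$ vanishes on $H_1K$.
  For $z\in H_2K$ the K\"unneth formula gives
  \[
  \Delta_*z=i_{1*}z+i_{2*}z+\nu(z)\,,
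  \]
  where $\nu(z)\in H_1K\otimes H_1K$ is natural in $K$.
  Applying $\kappa_*$ we find $\psi_*z=-\kappa_*\nu(z)$.
  Since $\nu(\psi_*z)=(\psi_*\otimes\psi_*)\nu(z)=0$,
  it follows that $\psi_*^2=0$ on $H_2K$.
  Thus the first and last maps in the exact sequence of the HNN extension
  \[
  H_2K\xrightarrow{1-\psi_*}H_2K\lra H_2\Gamma\lra
  H_1K\xrightarrow{1-\psi_*}H_1K
  \]
  are isomorphisms, and $H_2\Gamma=0$.
\end{proof}

\subsection{A wreath product\label{subsec:wreath}}

Let $\Omega$ be the disjoint union of three copies of the natural numbers.
Houghton's group $H$ consists of the permutations of $\Omega$
that are eventually translations on each copy.
It contains the group $\Sigma$ of finitely supported permutations
as a normal subgroup with quotient $\Z^2$.
Let $L=\Z*\Z$ and consider
\[
\Lambda=\Big(\bigoplus_\Omega L\Big)\rtimes H\,.
\]
By Cornulier \cite[Theorem 1.1 and Example 3.6]{cor06}
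this group is finitely presented.

\begin{prop}
\label{prop:wreath}
  The subgroup $[\Lambda,\Lambda]$ contains an irreversible element,
  and $H^2_b(\Lambda;\R)=0$.
\end{prop}

\begin{proof}
  By Example \ref{ex:free} and Lemma \ref{lem:qm}
  there are $v\in[L,L]$ and a Lipschitz function $f_0$ on $L$
  with $f_0(1)=0$ and $f_0(gv)\geq f_0(g)+1$ for all $g\in L$.
  Write the elements of $\Lambda$ as pairs $(\varphi,\sigma)$,
  where $\varphi\co\Omega\ra L$ has finite support and $\sigma\in H$,
  so that
  \[
  (\varphi,\sigma)(\varphi',\sigma')=
  \big(\varphi\cdot(\varphi'\circ\sigma^{-1}),\sigma\sigma'\big)\,.
  \]
  Put $f(\varphi,\sigma)=\sum_{x\in\Omega}f_0(\varphi(x))$.
  Right multiplication by $(\varphi',\sigma')$
  multiplies the entry $\varphi(\sigma x)$ from the right by $\varphi'(x)$,
  for each of the finitely many $x$ in the support of $\varphi'$.
  So $f$ is Lipschitz.
  If $\varphi'$ has the single non-trivial entry $v$,
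  then $w=(\varphi',1)$ lies in $[\Lambda,\Lambda]$,
  and $f(gw)\geq f(g)+1$ for all $g\in\Lambda$.

  By Fournier-Facio--Lodha \cite[Theorem 1.2]{fl23}
  the second real bounded cohomology of a group vanishes
  if each finitely generated subgroup commutes with one of its conjugates.
  This applies to $\Lambda_0=(\bigoplus_\Omega L)\rtimes\Sigma$.
  Indeed, a finitely generated subgroup of $\Lambda_0$
  is supported on a finite subset of $\Omega$,
  and some element of $\Sigma$ moves that subset off itself.
  As $\Lambda/\Lambda_0=\Z^2$ is amenable,
  the restriction $H^2_b(\Lambda;\R)\ra H^2_b(\Lambda_0;\R)$
  is injective, see \cite[Section 8.6]{mon01}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:groups}\label{subsec:pfgroups}}

(a) The kernel of the comparison map $H^2_b(G;\R)\ra H^2(G;\R)$
is the space of homogeneous quasimorphisms modulo homomorphisms,
see \cite[Section 2.4]{cal09}.
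If it is non-zero, Lemma \ref{lem:qm} puts us
in case (ii) of Theorem \ref{thm:all}.
Otherwise $H^2(G;\R)\subset H^2_{\dR}M$ contains a non-zero bounded class.
Bounded classes are hyperbolic by an observation of Gromov,
see \cite{sik01} for a proof.
So case (i) applies.

(b) Necessity is Lemma \ref{lem:amenable}.
By Minasyan--Osin \cite[Theorem 2.8]{mo15}
the fundamental group of a closed orientable $3$-manifold
is virtually polycyclic, or acylindrically hyperbolic,
or has an acylindrically hyperbolic quotient
by an infinite cyclic normal subgroup.
Non-amenability excludes the first alternative.
Every acylindrically hyperbolic group has a homogeneous quasimorphism
that is not a homomorphism,
by Bestvina--Fujiwara \cite{bf02} and \cite[Theorem 1.2]{osi16}.
Its pull back along an epimorphism is not a homomorphism either.
Now use Lemma \ref{lem:qm} and Theorem \ref{thm:all}.

For (c) and (d) recall that for $n\geq3$
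every finitely presented group is the fundamental group
of a closed almost contact $(2n-1)$-manifold.
Indeed, embed a finite $2$-complex with this fundamental group into $\C^n$
and let $M$ be the boundary of a smooth regular neighbourhood.
By general position $M$ has the same fundamental group as the complex.
As a cooriented real hypersurface of $\C^n$ it is almost contact.

(c) Take $\pi_1M=\Gamma$.
A hyperbolic class vanishes on spherical homology classes.
Since $H_2(\Gamma;\R)=0$, these span $H_2(M;\R)$ by Hopf's theorem.
So the only hyperbolic class is zero.
By Proposition \ref{prop:mitosis}
case (ii) of Theorem \ref{thm:all} does not occur either.

(d) Take $\pi_1M=\Lambda$ and combine
Proposition \ref{prop:wreath} with Theorem \ref{thm:all}.
\hfill Q.E.D.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
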